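\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\WKL}{\mathsf{WKL}_0}
\newcommand{\REC}{\mathsf{REC}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}

\title{Computable Homeomorphisms Across Dimensions\\ and Applications to Reverse Mathematics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brouwer's invariance of dimension says that $\R^m$ and $\R^n$ are homeomorphic only if $m=n$. We prove that it fails for computable points: for all $m,n\ge2$, there is a bijection between the computable points of $\R^m$ and those of $\R^n$ that is computable, and hence continuous, in both directions. The line is the only exception.

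This answers two questions in reverse mathematics left open by Kihara, who had embedded $\R^4$ into $\R^3$. The base theory $\RCA$ does not prove that Euclidean spaces of different dimensions are non-homeomorphic, and it does not prove that $\R^3$ has no embedding into the plane.

The result extends to closed connected piecewise linear manifolds of dimension at least two. The proof loosely resembles the recursive construction that Gao, Roghani, Rubinstein and Saberi used to hide the trichromatic points of a Sperner coloring.
\end{abstract}

\section{Introduction}

Invariance of dimension~\cite{Bro11} is the theorem that makes dimension a topological notion: $\R^m$ and $\R^n$ are not homeomorphic when $m\ne n$. If one of the two spaces is the line, it follows from the intermediate value theorem. The other cases need a stronger tool, and Sperner introduced his lemma to provide one~\cite{Spe28}.

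The points promised by Sperner's lemma can be hard to find. Gao, Roghani, Rubinstein and Saberi~\cite{GRRS24} showed that in every fixed dimension above one it is $\mathsf{PPAD}$-hard to find a place where even three colors meet, although binary search finds a place where two do. Thus a simplex of any dimension can be made to look one-dimensional to an efficient algorithm. We ask how much of dimension survives when ``hard to find'' is strengthened to ``not computable.'' Our main result is that, above dimension one, none of it does.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
For all $m,n\ge2$, the computable points of $\R^m$ are computably homeomorphic to those of $\R^n$, and to those of every closed connected piecewise linear manifold of dimension at least two.
\end{theorem}

For example, the plane, three-space, the sphere and the torus cannot be told apart. The bound $m,n\ge2$ is tight, again because of binary search. The maps are continuous at every computable point. They cannot both be uniformly continuous on bounded sets when $m\neq n$, since they would then extend to a classical homeomorphism.

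\subsubsection*{Reverse mathematics}

Reverse mathematics asks which axioms are needed to prove a given theorem. Its base theory $\RCA$ corresponds to computable mathematics, and the stronger theory $\WKL$ adds a compactness principle. Stillwell~\cite{Sti18} singled out the strength of Brouwer's invariance theorems as one of the most interesting open problems of the subject. Kihara~\cite{Kih20} proved that $\WKL$ is equivalent to invariance of domain, and to the statement that no Euclidean space \emph{embeds} into one of smaller dimension. For the reversal he embedded $\R^4$ into $\R^3$. He left two questions open, and we know of no later work on either.

\begin{description}
\item[Is the classical statement provable?] Does $\RCA$ prove that $\R^m$ and $\R^n$ are not homeomorphic when $m\ne n$? An embedding does not decide this. Kihara's embedding passes through a one-dimensional subset of $\R^3$ and is far from onto.
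\item[Is the plane special?] Does $\RCA$ prove that $\R^3$ does not embed into $\R^2$? Every graph fits into $\R^3$ but not into $\R^2$, so planarity could have been an obstruction that survives without compactness.
\end{description}

Both answers are negative, and we determine the answer for every pair of dimensions.

\begin{theorem}[Informal version of Theorem~\ref{thm:rm}]
For $1\le m<n$, the theory $\RCA$ distinguishes $\R^m$ from $\R^n$ if and only if $m=1$.
\end{theorem}

So for $2\le m<n$ the statement lies strictly above $\RCA$ and follows from $\WKL$. We do not show that it is equivalent to $\WKL$. Our construction uses a list of all the points of the model, which the mere failure of compactness does not provide.

\subsection{Closely related work}

The closest result is Kihara's~\cite{Kih20}. It builds on Orevkov's computable map of the square with no computable fixed point~\cite{Ore63}, and on the equivalence of Brouwer's fixed point theorem with $\WKL$~\cite{ST90}. The Jordan curve theorem is also equivalent to $\WKL$~\cite{SY07}. In dimension zero, it is classical that the computable points of Cantor space and of Baire space are computably homeomorphic~\cite{Bee85}.

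If the maps need not be computable, our theorem follows from Sierpi\'nski's theorem that all nonempty countable metric spaces without isolated points are homeomorphic~\cite{Sie20}. Its proof cuts the space into clopen sets. That cannot be done computably, because every computable map from the computable reals to $\{0,1\}$ is constant.

Our construction loosely resembles that of~\cite{GRRS24}; see also~\cite{GHR25} for a related construction for the Borsuk--Ulam theorem. We combine two standard techniques. One is the finite injury method~\cite{Soa87}. The other is to keep fibers connected during a back-and-forth argument, as in the characterizations of the Menger and N\"obeling curves~\cite{And58,KLT97}.

\section{Overview of techniques}

We build the homeomorphism $f:X\to Y$ and its inverse by making \emph{promises} such as ``$f$ maps the open set $A$ into the small set $B$.'' Every computable point of either space must be covered by arbitrarily precise promises. At any time, our options are recorded by a relation $S\subseteq X\times Y$, where $(x,y)\in S$ means that $f(x)$ may still be near $y$. Initially $S=X\times Y$. We keep all fibers of $S$, in both directions, nonempty and connected.

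\subsubsection*{The key idea}

The construction of~\cite{GRRS24} does not remove the topological obstruction, but moves it out of reach. Near each place where the color switches, a \emph{coordinate converter} reduces the picture to one real coordinate, and a shrunk copy of a fixed gadget is pasted along that coordinate. The copy has switches of its own, which are treated in the same way at a smaller scale.

Our construction is loosely analogous, with a relation in place of a coloring. Suppose that a program tells us that its point lies in a small ball $D$. We convert $D$ to an interval by a function $u$, choose a path $\gamma$ among the values allowed on $D$, and replace $S$ inside $D$ by the graph of $\gamma\circ u$. On the boundary sphere of $D$ we allow all the old values. This sphere is the switch: it carries all the remaining ambiguity. When a later program points at the switch, we paste a shrunk copy of the same gadget there. Ambiguous points always remain, but no program succeeds in naming one.

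The gadget keeps the fibers connected because every level set of $u$ reaches the boundary of $D$, and that boundary is connected. Both facts hold as soon as the dimension is at least two. No planarity obstruction appears, since level sets with the same value are joined along the boundary, where many values are allowed at once.

\subsubsection*{Challenge: keeping earlier promises}

A program may answer very late, or never, so we cannot wait for it. By the time it names $D$, that ball may contain many tiny promises with targets all over $Y$. We handle this in two steps. First we choose $u$ so that the outermost tiny promises lie in separate slices of $D$, and let $\gamma$ visit their targets in order. Then we wait for the program to name a thin slab of $D$, and make a promise on that slab. The gadgets are temporary and may be discarded when a program of higher priority answers. The promises are permanent. We store them as matched, nested pairs of balls, whose boundaries we may adjust slightly.

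\section{Preliminaries}

Distances are in the $\ell_\infty$ norm, also on products. Within a given space, $N_r(A)$ is the set of points at distance at most $r$ from $A$. A homeomorphism is \emph{supported in} an open set $O$ if it is the identity outside a compact subset of $O$. In a connected manifold, it then maps each component of any open set containing $O$ onto itself.

\paragraph{Polyhedra.} A \emph{polyhedron} is a finite union of sets, each defined by finitely many non-strict linear inequalities with rational coefficients. It may be unbounded. Projections of polyhedra are polyhedra. A continuous map is \emph{PL} if its graph is a polyhedron. Any two rational points of a connected polyhedron are joined in it by a PL path.

\paragraph{Balls and spaces.} An $m$-dimensional \emph{chart} of a polyhedron $X$ is a PL embedding $e:[-2,2]^m\to X$ that maps $(-2,2)^m$ onto an open subset of $X$. We call $K=e([-1,1]^m)$ a \emph{ball}, and the open sets $e((-1-t,1+t)^m)$, for rational $0<t<1$, its \emph{collars}. Every neighborhood of $K$ contains a collar. The image under $e$ of a rational box in $(-2,2)^m$ is also a ball.

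\begin{definition}
A \emph{space} is either $\R^m$, or a compact connected polyhedron covered by the interiors of $m$-dimensional balls, where $m\ge2$.
\end{definition}

This includes spheres (boundaries of cubes) and tori (products of boundaries of squares). Every closed connected PL manifold of dimension at least two has such a rational model~\cite{Bey77}. In a space, the boundary of every ball is connected.

From now on we fix two spaces $X$ and $Y$. All constants in $O(\cdot)$ depend only on $X$ and $Y$. All scales $\delta,\lambda$ are positive rationals below a threshold that depends only on $X$ and $Y$. Every statement also holds with $X$ and $Y$ exchanged.

\begin{fact}\label{fact:ball}
Every nonempty subset of $X$ of diameter at most $\delta$ lies in the interior of a ball of diameter $O(\delta)$.
\end{fact}

In $\R^m$ take a cube. In a compact space, take a cube in one of finitely many charts; these are bi-Lipschitz and their cover has a Lebesgue number. The next lemma is standard, and we defer its proof to Appendix~\ref{app}.

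\begin{lemma}[Relocation]\label{lem:move}
Let $K_1,\dots,K_r$ be disjoint balls in $X$. Let $O_i\supseteq K_i$ be connected open sets, and let $W_i\subseteq O_i$ be nonempty open sets. Then there is a PL homeomorphism $\theta$ of $X$, supported in $\bigcup_iO_i$, with $\theta(K_i)\subseteq W_i$ for all $i$.
\end{lemma}

\paragraph{Effectivity.} Each ball, homeomorphism, path or scale that we choose is a finite rational object. It is specified by conditions in the decidable first-order theory of $(\R,+,<)$ with rational constants. Once we know that it exists, we can find it by exhaustive search. All other objects are given by explicit formulas. Hence every construction below is computable.

\section{Computable Homeomorphisms: Formulation and Statement of Result}

A \emph{name} of a point $x$ is a sequence of rational vectors whose $k$-th term is within $2^{-k}$ of $x$. A point is \emph{computable} if some program outputs a name for it. We write $X_c$ for the set of computable points of $X$.

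\begin{definition}
A map $f:X_c\to Y_c$ is \emph{computable} if one algorithm, given any name of any $x\in X_c$ as an oracle, outputs a name of $f(x)$. It is a \emph{computable homeomorphism} if it is a bijection and its inverse is also computable.
\end{definition}

Each term of the output depends on finitely many terms of the input, so computable maps are continuous.

\begin{theorem}\label{thm:main}
For any two spaces $X$ and $Y$, there is a computable homeomorphism $X_c\to Y_c$. In particular, $\R^m_c$ and $\R^n_c$ are computably homeomorphic for all $m,n\ge2$.
\end{theorem}

\section{Reverse Mathematics: Formal Model and Statement of Result}

We follow Simpson~\cite{Sim09}. The computable sets of natural numbers form a model $\REC$ of $\RCA$, in which the points of $\R^n$ are the computable points.

A continuous function is coded by an enumerated relation $(a,r)\,\Phi\,(b,s)$, meaning that the ball with rational center $a$ and radius $r$ is mapped into the closed ball with center $b$ and radius $s$~\cite[Definition II.6.1]{Sim09}. The relation must be preserved when the first ball shrinks or the second grows. Two balls assigned to the same $(a,r)$ must intersect. The function is total if every point lies in balls that are assigned arbitrarily small images. A \emph{homeomorphism} is a pair of mutually inverse total continuous functions.

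\begin{theorem}\label{thm:rm}
Fix $1\le m<n$.
\begin{enumerate}[itemsep=0.1em]
\item If $m=1$, then $\RCA$ proves that there is no continuous injection $\R^n\to\R^m$.
\item If $m\ge2$, then $\R^m$ and $\R^n$ are homeomorphic in $\REC$. Hence $\RCA$ proves neither that they are non-homeomorphic, nor that $\R^n$ has no embedding into $\R^m$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:rm}.

\section{Warmup: Pasting a Single Gadget}

In this section we paste one gadget, ignoring promises. All topological statements here and in the next section concern all real points, computable or not. Table~\ref{tab} lists the notation.

\begin{table}[h]
\centering
\caption{Notation for Sections 6 and 7}\label{tab}
\begin{tabular}{c|l|l}
Notation & Description & Reference\\\hline
$S$, $S[A]$ & connected relation, image of $A$ & Definition~\ref{def:rel}\\
$u$, $\gamma$ & coordinate converter, path of values & Lemma~\ref{lem:gadget}\\
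$\cN$, $(K,K')$ & nest, pair of matched balls & Definition~\ref{def:nest}\\
$U_w,V_w$, $T(\cN)$ & regions and relation of a nest & Section~\ref{sec:nests}\\
$Q_j$ & slabs of a gadget & Proposition~\ref{prop:paste}\\
$S_j,\cN_j,\delta_j,\lambda_j$ & data of layer $j$ & Section~\ref{sec:rec}
\end{tabular}
\end{table}

\subsection{Connected relations}

For $S\subseteq X\times Y$ and $A\subseteq X$, let $S[A]=\{y:(x,y)\in S\text{ for some }x\in A\}$. Define $S^{-1}[B]$ in the same way for $B\subseteq Y$.

\begin{definition}\label{def:rel}
A polyhedron $S\subseteq X\times Y$ is a \emph{connected relation} if all fibers $S[x]$ and $S^{-1}[y]$ are nonempty and connected.
\end{definition}

\begin{lemma}[Composition]\label{lem:comp}
Let $S$ be a connected relation. Let $A\subseteq X$ be connected and a finite union of closed convex polyhedra with real coefficients. Then $S[A]$ is connected. In particular, a composition of connected relations is a connected relation.
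\end{lemma}

\begin{proof}
Suppose that $S[A]$ splits into nonempty, disjoint, relatively open sets $F_1,F_2$. Write $S\cap(A\times Y)$ as a finite union of closed convex polyhedra. Each of them projects into a single $F_i$. Let $A_i$ be the union of the projections to $X$ of those that project into $F_i$. The sets $A_1,A_2$ are closed and nonempty, and they cover $A$. So they share a point, whose fiber meets both $F_1$ and $F_2$. This is a contradiction. For the last claim, take $A$ to be a fiber of the first relation.
\end{proof}

\begin{lemma}[Thickening]\label{lem:thick}
For every connected relation $S$ and every $\delta$, there is a connected relation $S^+$ with $N_\delta(S)\subseteq S^+\subseteq N_{O(\delta)}(S)$.
\end{lemma}

\begin{proof}
There is a connected relation on $X$ that relates all points at distance at most $\delta$, and only points at distance $O(\delta)$. In $\R^m$, take $\{(x,x'):\|x-x'\|_\infty\le\delta\}$. In a compact space, use Fact~\ref{fact:ball} to choose finitely many balls $Q$ of diameter $O(\delta)$ such that every set of diameter at most $\delta$ lies in one of them, and take $\bigcup_Q Q\times Q$. Compose $S$ with such relations on both sides.
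\end{proof}

\begin{lemma}[Cutting]\label{lem:cut}
Let $F\subseteq X$ be nonempty, closed and connected. Let $K_1,\dots,K_r$ be disjoint balls, each contained in $F$ or disjoint from it. Then $F\setminus\bigcup_i\inte K_i$ is nonempty and connected.
\end{lemma}

\begin{proof}
The set contains $\partial K_i$ whenever $K_i\subseteq F$, so it is nonempty. If it splits into two disjoint nonempty closed sets, each such $\partial K_i$ lies in one of them, because it is connected. Adding $K_i$ to that set splits $F$.
\end{proof}

\subsection{The gadget}

Let $D=e([-1,1]^m)$ be a ball in $X$. Its \emph{coordinate converter} $u:D\to[-1,1]$ is the first coordinate of $e^{-1}$. Since $m\ge2$, every level set of $u$ is connected and meets $\partial D$.

\begin{lemma}[Gadget]\label{lem:gadget}
Let $S$ be a connected relation and $\gamma:[-1,1]\to S[D]$ a PL path. Then
\[
S^D=\bigl(S\setminus(\inte D\times Y)\bigr)\ \cup\ \bigl(\partial D\times S[D]\bigr)\ \cup\ \{(x,\gamma(u(x))):x\in D\}
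\]
is a connected relation contained in $N_{\diam D}(S)$.
\end{lemma}

\begin{proof}
Every new point lies in $D\times S[D]$, which gives the containment. The fiber over $x$ is unchanged if $x\notin D$, and is one point if $x\in\inte D$. If $x\in\partial D$ it is $S[D]$, which is connected by Lemma~\ref{lem:comp}.

The fiber over $y\notin S[D]$ is unchanged. For $y\in S[D]$, the set $S^{-1}[y]\cup D$ is connected. By Lemma~\ref{lem:cut}, so is $(S^{-1}[y]\setminus\inte D)\cup\partial D$. The new fiber is the union of this set with the level sets $u^{-1}(t)$ for which $\gamma(t)=y$. Each of these is connected and meets $\partial D$.
\end{proof}

\section{Construction of the Homeomorphism}

This section proves Theorem~\ref{thm:main}. Section~\ref{sec:nests} explains how promises are stored. Section~\ref{sec:paste} pastes a gadget around existing promises, and Section~\ref{sec:promise} extracts a new promise from it. Section~\ref{sec:rec} repeats these steps at shrinking scales, and Section~\ref{sec:limit} reads off the homeomorphism.

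\subsection{Nests of matched balls}\label{sec:nests}

\begin{definition}\label{def:nest}
A \emph{pair} $(K,K')$ consists of a ball in $X$ and a ball in $Y$. A \emph{nest} is a finite family of pairs such that, for any two of them, either they are disjoint in both spaces, or one lies in the interior of the other in both spaces.
\end{definition}

A nest $\cN$ is a forest under inclusion. We add a root $*=(X,Y)$ above its maximal pairs. For $w\in\cN\cup\{*\}$, the \emph{regions} $U_w\subseteq X$ and $V_w\subseteq Y$ are obtained from the two sets of $w$ by removing the interiors of the balls of its children. Regions are connected by Lemma~\ref{lem:cut}, and each is the closure of its interior. Put
\[
T(\cN)=\bigcup_{w\in\cN\cup\{*\}}U_w\times V_w .
\]

\begin{fact}\label{fact:T}
$T(\cN)$ is a connected relation. If $(x,y)\in T(\cN)$ and $(K,K')\in\cN$, then $x\in\inte K$ implies $y\in K'$, and $y\in\inte K'$ implies $x\in K$.
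\end{fact}

\begin{proof}
A point $x$ lies in one region, or on the boundary of exactly one ball $K$. In the second case its fiber is the union of two regions that share $\partial K'$. If $x\in\inte K\cap U_w$, then $w$ is $(K,K')$ or a descendant, so $V_w\subseteq K'$. The other direction is symmetric.
\end{proof}

\begin{definition}
A nest is \emph{$\delta$-dust for $S$} if each of its pairs satisfies $\diam K\le\delta$, $\diam K'\le\delta$ and $K\times K'\subseteq N_\delta(S)$.

A ball $\tilde K$ is a \emph{$\lambda$-perturbation} of a ball $K\subseteq X$ if $\tilde K\subseteq N_\lambda(K)$ and $X\setminus\tilde K\subseteq N_\lambda(X\setminus K)$. A $\lambda$-perturbation of a nest is a nest obtained by $\lambda$-perturbing each of its balls.
\end{definition}

The sizes of successive perturbations add. A $\lambda$-perturbation of $\delta$-dust is $(\delta+2\lambda)$-dust.

The next lemma forces a relation to respect a nest. Given a nest $\cD$, let $E$ be the relation on $X$ that relates two points if they are equal or lie in the same maximal ball of $\cD$. Define $E'$ on $Y$ likewise. Both are connected relations.

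\begin{lemma}[Insertion]\label{lem:insert}
Let $S$ be a connected relation that meets $K\times K'$ for every maximal pair of $\cD$. Then there is a connected relation $S'\subseteq T(\cD)$ with $S'[x]\subseteq E'[S[E[x]]]$ for all $x$.
\end{lemma}

\begin{proof}
Define $\hat S$ by $\hat S[x]=E'[S[E[x]]]$. It is a connected relation by Lemma~\ref{lem:comp}, and it contains $K\times K'$ for every maximal pair. Each of its fibers contains or misses each maximal ball. Put
\[
S'=\bigl(\hat S\cap(U_*\times V_*)\bigr)\cup\bigcup_{w\in\cD}U_w\times V_w\ \subseteq\ \hat S\cap T(\cD).
\]
If $x\notin U_*$, then $S'[x]=T(\cD)[x]$. If $x\in U_*$, then $\hat S[x]\cap V_*$ is nonempty and connected by Lemma~\ref{lem:cut}. This is the whole fiber unless $x\in\partial K$ for a maximal pair $w=(K,K')$. In that case we add $V_w$, and both sets contain $\partial K'$. The fibers over $Y$ are symmetric.
\end{proof}

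The last lemma of this subsection reconciles a coarse nest with much finer dust.

\begin{lemma}[Merging]\label{lem:merge}
From a nest $\cN$ one can compute $\delta^*(\cN)>0$ with the following property. If $\delta\le\delta^*(\cN)$ and $\cD$ is $\delta$-dust for $T(\cN)$, then $\cN$ has an $O(\delta)$-perturbation $\tilde\cN$ such that $\tilde\cN\cup\cD$ is a nest.
\end{lemma}

\begin{proof}
For each maximal pair $(K_i,K_i')$ of $\cD$, choose $w(i)\in\cN\cup\{*\}$ such that $K_i\times K_i'$ is within distance $\delta$ of $U_{w(i)}\times V_{w(i)}$. We work in $X$. Let $\Sigma$ be the union of the boundaries of the balls of $\cN$ in $X$. We distinguish two types of index $i$.
\begin{itemize}[itemsep=0.1em]
\item If $K_i\subseteq\inte U_{w(i)}$, let $O_i=W_i$ be a collar of $K_i$ inside $\inte U_{w(i)}$. Choose these collars pairwise disjoint and of diameter at most $2\delta$.
\item Otherwise, let $O_i\supseteq N_\delta(K_i)$ be the interior of a ball of diameter $O(\delta)$, and let $W_i=O_i\cap\inte U_{w(i)}$. This set is nonempty. Since $O_i$ is connected and is not contained in $\inte U_{w(i)}$, it meets $\Sigma$.
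\end{itemize}
Lemma~\ref{lem:move} gives $\theta$ with $\theta(K_i)\subseteq\inte U_{w(i)}$ for all $i$. Replace every ball $K$ of $\cN$ in $X$ by $\theta^{-1}(K)$, and do the same in $Y$. Now $K_i$ and $K_i'$ lie in the interiors of the new regions of the same node $w(i)$, so the union is a nest.

It remains to bound the perturbation. A component of $\bigcup_iO_i$ is either a single collar that misses $\Sigma$, or consists of sets of the second type and collars that meet them. In the latter case it lies within $O(\delta)$ of $\Sigma$. Choose $\delta^*(\cN)$ so small that these $O(\delta)$-neighborhoods of distinct boundary spheres are disjoint, in both spaces. Then a component that meets $\partial K$ lies within $O(\delta)$ of $\partial K$. Every other component is inside or outside $K$. As $\theta$ preserves components, $\theta^{-1}(K)$ differs from $K$ only within $O(\delta)$ of $\partial K$.
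\end{proof}

\subsection{Pasting a gadget around dust}\label{sec:paste}

We first choose a coordinate converter that separates given small balls.

\begin{lemma}[Converter]\label{lem:conv}
Let $\mathcal K$ be a finite family of disjoint balls in $X$, and let $P\subseteq X$ be nonempty, all of diameter at most $\delta$. There is a ball $D$ of diameter $O(\delta)$, with converter $u$, such that:
\begin{itemize}[itemsep=0.1em]
\item $P\subseteq\inte D$, and each $K\in\mathcal K$ lies in $\inte D$ or is disjoint from $D$;
\item the intervals $u(K)$, for $K\in\mathcal K$ with $K\subseteq D$, are pairwise disjoint.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Q$ be a ball of diameter $O(\delta)$ with $N_{2\delta}(P)\subseteq\inte Q$, and let $e$ be its chart. In each $K\in\mathcal K$ choose a tiny connected open set $W_K$ that misses $\partial Q$. Choose them so that those inside $Q$ have pairwise disjoint images under the converter of $Q$. Apply Lemma~\ref{lem:move} with disjoint collars of diameter at most $2\delta$. We obtain $\theta$ with $\theta(K)\subseteq W_K$ that moves every point by at most $2\delta$. Take $D=\theta^{-1}(Q)$, with chart $\theta^{-1}\circ e$.
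\end{proof}

\begin{proposition}[Pasting]\label{prop:paste}
Let $\cD$ be $\delta$-dust for a connected relation $S$.
\begin{enumerate}[label=(\alph*),itemsep=0.1em]
\item There is a connected relation $S'\subseteq T(\cD)\cap N_{O(\delta)}(S)$.
\item Let $P\subseteq X$ be a nonempty polyhedron of diameter at most $\delta$. Then $S'$ can be chosen together with finitely many balls $Q_j$ of diameter $O(\delta)$ and a number $\lambda^*\le\delta$, such that for all $\lambda\le\lambda^*$ and all $j$:
\begin{enumerate}[label=(\roman*),itemsep=0.1em]
\item $S'[N_{3\lambda}(Q_j)]$ has diameter at most $5\delta$;
\item each ball $L\subseteq X$ of $\cD$ satisfies $N_\lambda(L)\subseteq\inte Q_j$, or is at distance more than $3\lambda$ from $Q_j$;
\item if $P'$ has diameter at most $\lambda$ and meets $P$, then $N_{5\lambda}(P')$ lies in one of the balls $Q_j$.
\end{enumerate}
\end{enumerate}
\end{proposition}

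\begin{proof}
The relation $S^+$ of Lemma~\ref{lem:thick} contains $K\times K'$ for every pair of $\cD$. Applying Lemma~\ref{lem:insert} to it proves (a).

For (b), apply Lemma~\ref{lem:conv} to $P$ and the maximal balls of $\cD$ in $X$, obtaining $D$, its chart $e$, and $u$. The set $S^+[D]$ is a connected polyhedron. It contains $K'$ for every maximal pair with $K\subseteq D$. So there is a PL path $\gamma:[-1,1]\to S^+[D]$ that, for each such pair, is constant on a neighborhood of $u(K)$ with value in $K'$.

The relation $(S^+)^D$ of Lemma~\ref{lem:gadget} still meets $K\times K'$ for every maximal pair. Let $S'$ be obtained from it by Lemma~\ref{lem:insert}. Then $S'\subseteq T(\cD)\cap N_{O(\delta)}(S)$. For $x\in\inte D$, the set $E[x]$ lies in $\inte D$ and $\gamma\circ u$ is constant on it. Therefore
\begin{equation}\label{eq:fiber}
S'[x]\subseteq N_\delta\bigl(\gamma(u(x))\bigr)\qquad\text{for all }x\in\inte D .
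\end{equation}

Choose a rational $s<1$ such that $e((-s,s)^m)$ contains $P$ and all the balls of $\cD$ that lie in $D$. Choose rationals $-s=t_0<\dots<t_M=s$, with $M\ge2$ and none in an interval $u(K)$, such that $\diam\gamma([t_{j-1},t_j])\le\delta$ for all $j$. This is possible because $\gamma$ is constant near each $u(K)$. Define the slabs
\[
Q_j=e\bigl([t_{j-1},t_{j+1}]\times[-s,s]^{m-1}\bigr),\qquad 0<j<M .
\]
For small $\lambda$, the set $N_{3\lambda}(Q_j)$ lies in $\inte D$, and its image under $\gamma\circ u$ has diameter at most $3\delta$. With~\eqref{eq:fiber} this gives (i). Every ball of $\cD$ in $X$ lies in $\inte Q_j$ or misses $Q_j$, which gives (ii) by compactness. The interiors of the slabs cover the compact set $P$, which gives (iii).
\end{proof}

\subsection{Making a promise}\label{sec:promise}

While we wait for a more precise location, new dust appears and the old dust is perturbed. We can nevertheless turn a slab into a new pair.

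\begin{proposition}[New pair]\label{prop:promise}
In the setting of Proposition~\ref{prop:paste}(b), let $\lambda\le\lambda^*$. Let $\cM=\tilde\cD\cup\cD'$ be a nest, where $\tilde\cD$ is a $\lambda$-perturbation of $\cD$ and $\cD'$ is $\lambda$-dust for $S'$. Let $P'$ have diameter at most $\lambda$ and meet $P$. Then there is a pair $(K,K')$ with $N_{3\lambda}(P')\subseteq K$ such that $\cM\cup\{(K,K')\}$ is a nest and is $O(\delta)$-dust for $S$.
\end{proposition}

\begin{proof}
\emph{The ball in $X$.} By (iii), some slab $Q$ contains $N_{5\lambda}(P')$. By (ii), the maximal balls of $\cM$ that meet $\partial Q$ all come from $\cD'$, so they have diameter at most $\lambda$. Give them disjoint collars of diameter at most $2\lambda$ that avoid the other maximal balls. By Lemma~\ref{lem:move}, a homeomorphism $h$ supported in these collars moves them off $\partial Q$. Put $K=h^{-1}(Q)$. Then
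\[
N_{3\lambda}(P')\subseteq K\subseteq N_{2\lambda}(Q),
\]
and every maximal ball of $\cM$ in $X$ lies in $\inte K$ or is disjoint from $K$. Let $\mathcal I$ be the set of maximal pairs $(L,L')$ of $\cM$ with $L\subseteq K$.

\emph{The partners are close together.} Let $Z=S'[N_{3\lambda}(Q)]$, which has diameter at most $5\delta$ by (i). We claim that $L'\subseteq N_{2\delta}(Z)$ for all $(L,L')\in\mathcal I$. If the pair is in $\cD'$, then $L\subseteq N_{2\lambda}(Q)$ and $L\times L'\subseteq N_\lambda(S')$, so $L'\subseteq N_\lambda(Z)$. Otherwise it is a perturbation of some $(L_0,L_0')\in\cD$. Then $L_0$ is within $3\lambda$ of $Q$, so $L_0\subseteq Q$ by (ii). Since $S'\subseteq T(\cD)$, Fact~\ref{fact:T} gives $S'[\inte L_0]\subseteq L_0'$. Hence $L_0'$ meets $Z$, and $L'\subseteq N_{\delta+\lambda}(Z)$.

\emph{The ball in $Y$.} Let $O\supseteq N_{2\delta}(Z)$ be the interior of a ball of diameter $O(\delta)$. Let $K_0\subseteq O$ be a ball too small to contain any ball of $\cM$. Apply Lemma~\ref{lem:move} to all maximal balls $L'$ of $\cM$ in $Y$, as follows.
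\begin{itemize}[itemsep=0.1em]
\item For pairs in $\mathcal I$, use the open set $O$ and the target $\inte K_0$.
\item For the other pairs, use disjoint collars of diameter at most $4\delta$ and the targets $\inte L'\setminus K_0$.
\end{itemize}
Put $K'=\theta^{-1}(K_0)$. Then $L'\subseteq\inte K'$ for pairs in $\mathcal I$, and $L'\cap K'=\emptyset$ for the other maximal pairs. So $\cM\cup\{(K,K')\}$ is a nest.

\emph{Sizes.} The ball $K'$ lies in the union of $O$ with the collars that meet $O$, because $\theta$ preserves this component. So $K'\subseteq N_{O(\delta)}(Z)$, and both $K$ and $K'$ have diameter $O(\delta)$. As $S'$ meets $Q\times Z$, we get $K\times K'\subseteq N_{O(\delta)}(S')\subseteq N_{O(\delta)}(S)$. Finally, $\tilde\cD$ is $3\delta$-dust for $S$, and $\cD'$ is $O(\delta)$-dust for $S$.
\end{proof}

\subsection{The recursive construction}\label{sec:rec}

Fix integers $a,b\ge1$ as follows. The constant $a$ bounds the $O(\delta)$ terms in Propositions~\ref{prop:paste} and~\ref{prop:promise}. It also bounds the term obtained by applying Proposition~\ref{prop:paste}(a) to the output of Proposition~\ref{prop:promise}. The constant $b$ bounds the term in Lemma~\ref{lem:merge}.

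\paragraph{Layers.} At each stage we have layers $0,\dots,\ell$. Layer $j$ consists of a connected relation $S_j$, a nest $\cN_j$ and a scale $\delta_j$. We write $\lambda_j=2ab\,\delta_j$. We maintain the invariant
\begin{equation}\label{eq:inv}
S_j\subseteq T(\cN_j),\qquad S_{j+1}\subseteq N_{a\delta_j}(S_j),\qquad \cN_{j+1}\text{ is $a\delta_j$-dust for }S_j .
\end{equation}
Layer $0$ has $S_0=X\times Y$, $\cN_0=\emptyset$ and a sufficiently small $\delta_0$. A \emph{trivial} layer $j+1$ has $S_{j+1}=S_j$ and $\cN_{j+1}=\emptyset$.

Whenever a layer $j\ge1$ is created, it receives a \emph{fresh} scale. This means that $2a\delta_j\le\delta^*(\cN_j)$, and that $\lambda_j$ is at most a quarter of every scale chosen earlier in the construction. In particular $\delta_j\le4^{-j}\delta_0$.

\begin{lemma}[Collapsing layers]\label{lem:collapse}
Put $\cM_{\ell+1}=\emptyset$. For $j=\ell,\dots,1$, one can compute a nest $\cM_j=\tilde\cN_j\cup\cM_{j+1}$, where $\tilde\cN_j$ is a $\lambda_j$-perturbation of $\cN_j$, such that $\cM_j$ is $2a\delta_{j-1}$-dust for $S_{j-1}$.
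\end{lemma}

\begin{proof}
By downward induction, $\cM_{j+1}$ is $2a\delta_j$-dust for $S_j\subseteq T(\cN_j)$. Lemma~\ref{lem:merge} gives $\tilde\cN_j$. By~\eqref{eq:inv}, $\tilde\cN_j$ is $(a\delta_{j-1}+2\lambda_j)$-dust for $S_{j-1}$, and $\cM_{j+1}$ is $(a\delta_{j-1}+2a\delta_j)$-dust for $S_{j-1}$. Both bounds are at most $2a\delta_{j-1}$.
\end{proof}

\paragraph{Requirements.} Computably list requirements $0,1,2,\dots$, each consisting of a program and one of the two spaces, so that every combination occurs infinitely often. We describe a requirement for $X$. For $Y$, exchange the two spaces.

When the program outputs its $k$-th vector, it \emph{reports} the set of points of $X$ within $2^{-k}$ of that vector, provided this set is nonempty. Requirement $i$ starts, or restarts, whenever layer $i+1$ is created as a trivial layer. It then acts at most twice.

\begin{enumerate}
\item \textbf{Paste.} The requirement is ready when its program has reported a set $P$ of diameter at most $\delta_i$.

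Layer $i+1$ is trivial, so $\cM_{i+1}=\cM_{i+2}$ is $2a\delta_{i+1}$-dust, and hence $\delta_i$-dust, for $S_i$. Apply Proposition~\ref{prop:paste}(b) with $S=S_i$, $\cD=\cM_{i+1}$ and $\delta=\delta_i$. Replace layer $i+1$ by $(S',\cD)$, with a fresh scale that also satisfies $\lambda_{i+1}\le\lambda^*$.

\item \textbf{Promise.} Let $\lambda=\lambda_{i+1}$. The requirement is ready when its program has reported a set $P'$ of diameter at most $\lambda$ that meets $P$.

By Lemma~\ref{lem:collapse}, the nest $\cM_{i+1}=\tilde\cN_{i+1}\cup\cM_{i+2}$ satisfies the hypothesis of Proposition~\ref{prop:promise}. Let $(K,K')$ be the resulting pair. Apply Proposition~\ref{prop:paste}(a) to $S_i$ and the enlarged nest. Replace layer $i+1$ by the resulting relation and the enlarged nest, with a fresh scale. Enumerate the \emph{promise} $(A,B)$, where
\[
A=\{x\in X:\operatorname{dist}(x,P')<\lambda\},\qquad B=N_\lambda(K').
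\]
\end{enumerate}

At stage $s$, run the programs of the requirements $i<\ell$ for $s$ steps on each index $k\le s$. If some requirement is ready, let the least such $i$ act, and delete all layers beyond $i+1$. In any case, append trivial layers until $\ell=s+1$.

The choice of $a$ ensures that~\eqref{eq:inv} is preserved. No pair is ever lost, since the pairs of the deleted layers are carried, perturbed, into the new layer $i+1$.

\subsection{Recovering the homeomorphism}\label{sec:limit}

\begin{lemma}[Coverage]\label{lem:cover}
For every $x\in X_c$, there are promises $(A,B)$ made for $X$ with $x\in A$ and $\diam B$ arbitrarily small. The same holds for $Y_c$.
\end{lemma}

\begin{proof}
Requirement $i$ is restarted only when a smaller requirement acts. By induction, every requirement acts finitely often. Let $i$ be a requirement for $X$ whose program names $x$, and consider its last start, after which no smaller requirement acts. The program reports arbitrarily small sets, all containing $x$, so the requirement performs both actions. Its promise satisfies $x\in P'\subseteq A$ and $\diam B\le(a+1)\delta_i\le(a+1)4^{-i}\delta_0$. There are infinitely many such $i$.
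\end{proof}

We say that $(x,y)\in X\times Y$ \emph{obeys} a promise $(A,B)$ made for $X$ if $x\in A$ implies $y\in B$. The definition for promises made for $Y$ is symmetric. Since $A$ is open and $B$ is compact, obeying a promise is a closed condition.

\begin{lemma}[Consistency]\label{lem:cons}
At the end of every stage, all points of $T(\cM_1)$ obey all promises made so far.
\end{lemma}

\begin{proof}
Let $(A,B)$ be a promise for $X$, made with the pair $(K,K')$ and the number $\lambda$. Then $N_{2\lambda}(A)\subseteq K$ and $B=N_\lambda(K')$.

While the pair sits in a layer $j$ it does not change. When that layer is replaced or deleted, the pair is perturbed once, by at most $\lambda_j$, and moves to a layer with a fresh scale. Forming $\cM_1$ at the present stage perturbs it once more, in the same way. By freshness, the total perturbation is less than $\lambda/4+\lambda/16+\cdots<\lambda$.

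So the version $(\tilde K,\tilde K')$ of the pair in $\cM_1$ satisfies $A\subseteq\inte\tilde K$ and $\tilde K'\subseteq B$. Now apply Fact~\ref{fact:T}. Promises for $Y$ are symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R\subseteq X\times Y$ be the set of points that obey every promise ever made.

Suppose that $x\in A$ for some promise $(A,B)$ made for $X$. For each stage, consider the set of $y$ such that $(x,y)$ obeys the promises made so far. These sets are closed and decreasing. They are nonempty by Lemma~\ref{lem:cons} and Fact~\ref{fact:T}, and they eventually lie in the compact set $B$. Hence
\begin{equation}\label{eq:nonempty}
\emptyset\ne R[x]\subseteq B .
\end{equation}

By Lemma~\ref{lem:cover}, for $x\in X_c$ the fiber $R[x]$ is a single point, which we call $f(x)$. Given any name of $x$ and a number $k$, search for a promise $(A,B)$ for $X$ with $x\in A$ and $\diam B\le2^{-k}$, and output a rational point of $B$. Membership in the open set $A$ can be confirmed from the name, so the search ends. Thus $f(x)\in Y_c$ and $f$ is computable.

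Symmetrically, there is a computable map $g:Y_c\to X_c$ with $R^{-1}[y]=\{g(y)\}$. For $x\in X_c$ we have $(x,f(x))\in R$ and $f(x)\in Y_c$, so $g(f(x))=x$. In the same way, $f(g(y))=y$ for all $y\in Y_c$.
\end{proof}

\section{Applications: Reverse Mathematics}\label{sec:rm}

\begin{proof}[Proof of Theorem~\ref{thm:rm}]
For $m=1$ we use the standard argument. Let $f:\R^n\to\R$ be continuous. Let $c:[0,1]\to\R^n\setminus\{0\}$ be a polygonal path from a point $v$ to $-v$. The function $f(c(t))-f(-c(t))$ takes opposite values at $0$ and $1$. The intermediate value theorem is provable in $\RCA$~\cite[Theorem II.6.6]{Sim09}, so this function has a zero, and $f$ is not injective. Applied in $\REC$, this also shows that Theorem~\ref{thm:main} does not extend to the line.

For $m\ge2$, run the construction with $X=\R^n$ and $Y=\R^m$. Declare $(p,r)\,\Phi\,(q,s)$ if there is a promise $(A,B)$ for $X$ such that $A$ contains the closed ball with center $p$ and radius $r$, and $B$ lies in the closed ball with center $q$ and radius $s$. This relation is computably enumerable, so it has a code in $\REC$. It is preserved when the first ball shrinks or the second grows. By~\eqref{eq:nonempty}, any two balls assigned to $(p,r)$ both contain the nonempty set $R[p]$.

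So $\Phi$ codes a continuous function. By Lemma~\ref{lem:cover} it is total in $\REC$, and its values are those of $f$. The promises for $Y$ code $g$ in the same way. The two functions are mutually inverse on the points of $\REC$. Since $\REC$ is a model of $\RCA$, the theorem follows.
\end{proof}

The whole argument relativizes by giving the programs an oracle. So the same conclusion holds in every model that consists of the sets computable from one fixed set.

\appendix
\section{Deferred Proofs}\label{app}

\subsection{Proof of Lemma~\ref{lem:move}}

In a cube, any interior rational point can be sent to any other by a PL homeomorphism that fixes the boundary: regard the cube as the cone over its boundary from each of the two points. By chaining small balls, any rational point of a connected open set can be sent to any other by a PL homeomorphism supported in that set.

Let $p_i$ be the center of $K_i$ in its chart. Choose rational points $q_i\in W_i$ that differ from each other and from all $p_j$. Since the dimension is at least two, $O_i$ remains connected after removing the points $p_j,q_j$ with $j\ne i$. So some PL homeomorphism supported in $O_i$ sends $p_i$ to $q_i$ and fixes those points. The composition $\theta_0$ of these homeomorphisms sends every $p_i$ to $q_i$. Hence $\theta_0^{-1}(W_i)$ is a neighborhood of $p_i$.

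Choose pairwise disjoint collars of the balls $K_i$, with the $i$-th inside $O_i$. Working in the chart of $K_i$, shrink $K_i$ by a dilation about $p_i$ until it lies in $\theta_0^{-1}(W_i)$. Fix a concentric cube that is larger than $K_i$ and lies in the collar. The shells between this cube and the old and new positions of $K_i$ have isomorphic rational triangulations. So the dilation extends to a PL homeomorphism that is the identity on the boundary of the cube and outside it. Let $h$ be the composition of these homeomorphisms. Then $\theta=\theta_0\circ h$ has the required properties. \qed

\end{document}
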